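# A short proof that God's number is Θ(n²/log n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine, Demaine, Eisenstat, Lubiw and Winslow proved that the $n\times n\times n$ and $n\times n\times 1$ Rubik's Cubes have diameter $\Theta(n^2/\log n)$. We give a short proof for both puzzles at once. The upper bound needs no explicit move sequence, no parity argument, no separate treatment of corners, edges and centers, and no computer. It rests on one observation: deleting and duplicating slices in a move sequence is a group homomorphism.

## 1. Introduction

A *move* of the $n\times n\times n$ cube turns one slice by a quarter turn or a half turn. (Counting a half turn as two moves changes distances by a factor of at most 2.) A move of the flat $n\times n\times1$ puzzle turns one row or column by a half turn. A *configuration* is a coloring of the sticker positions with six colors. It is *solved* if each face has a single color, different for each face.

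**Theorem.** *The following hold for both puzzles.*

1. *The effect of any sequence of moves can be achieved in $O(n^2/\log n)$ moves, even if all stickers are labeled and oriented.*
2. *All but a $2^{-\Omega(n^2)}$ fraction of the configurations reachable from a solved one need $\Omega(n^2/\log n)$ moves to solve.*

*In particular, God's number, the diameter of the configuration space, is $\Theta(n^2/\log n)$.*

Sections 2–4 prove this from scratch. Section 5 shows that a solution of length $O(n^2/\log n)$ can also be found in polynomial time from the colors alone.

**Previous work.** The bound $\Theta(n^2/\log n)$ is due to Demaine et al. [1]. Their proof treats the two puzzles separately, in twelve lemmas. For the flat puzzle it lists the states of each kind of orbit and gives move sequences for them. For the cube it repairs parities, verifies a ten-move 3-cycle by case analysis, and checks with GAP that 24 such cycles generate $A_{24}$. It then solves many orbits in parallel. On the cube this may disturb other orbits, so a second block decomposition is needed.

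Salkinder [6] rederived the lower bound for the cube from a full solvability criterion. The best constants we know of are due to Mrzyglocki, Rokicki, Perroni-Scharf and Demaine [5], who combine the outline of [1] with optimized, computer-verified move sequences. One version of their paper gives $(30.5+o(1))\,n^2/\log_2 n$ moves for the cube, within a factor $2.37$ of the lower bound. Another version announces the factor $1.15$.

**What is new.** Our contribution is the proof of the upper bound. The earlier proofs first show how to solve each orbit. We never determine what the moves can do to an orbit. Instead, we extract every sequence we need from the sequence to be shortened, by deleting most of its moves. One lemma, proved by a short induction, replaces all the puzzle-specific analysis, and the resulting parallel steps have no side effects. The price is an enormous constant.

**What is borrowed.** Turning sets of parallel slices together, and the counting argument for the lower bound, come from [1]. The partition into rectangles in Step 3 is Lupanov's [4] and is also used in [1]. Decomposing a group element by homomorphisms that delete generators is a classical idea, familiar from Brunnian braids and from the cross-effects of Eilenberg and Mac Lane [2].

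## 2. Deleting and duplicating slices

Let $n\ge6$ and $h=(n-1)/2$, and center the puzzle at the origin. The slices that can be turned lie in the planes $x=t$, $y=t$ and, for the cube, $z=t$, where $t\in\{-h,-h+1,\dots,h\}$.

Call the values $t$ with $0<t<h$ *indices*. They form a set $I$ of size $m=\lfloor n/2\rfloor-1\ge 2$. A move *has index $i\in I$* if it turns a slice at $t=\pm i$. Moves of outer or middle slices have no index.

Let $P$ be the set of points $(x,y,z)$ such that $|x|,|y|,|z|$ all lie in $I\cup\{0,h,h+1\}$, but do not all lie in $I$. The center of every visible cubie is in $P$, since it has a coordinate $\pm h$ on the cube and a coordinate $0$ on the flat puzzle.

Imagine a cubie at every point of $P$, and let each move rotate all cubies centered in its plane. The extra cubies are only bookkeeping and do not affect the real ones. We add no moves, so no slice at $\pm(h+1)$ is ever turned.

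A *word* is a sequence of moves, performed from left to right. A word $w$ subjects the cubie starting at $p$ to a net rotation $R(w,p)$ about the origin. This is one of the 24 rotations of a cube, and it determines the cubie's final position and orientation. Identify two words if their net rotations agree at every $p\in P$, that is, if they permute the faces of the cubies in the same way. The words then form a group $G$. Write $|g|$ for the length of a shortest word representing $g\in G$.

A *substitution* $\sigma$ is given by pairwise disjoint, possibly empty, sets $X_i\subseteq I$, one for each $i\in I$. It acts on a word as follows.

- A move of index $i$, turning a slice at $\varepsilon i$ with $\varepsilon=\pm1$, is replaced by the same turn of each parallel slice at $\varepsilon j$, for $j\in X_i$. These turns commute, so their order is irrelevant.
- A move with no index is kept.

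When we specify only some of the sets $X_i$, the others are empty.

**Lemma.** *Every substitution is a well-defined homomorphism $G\to G$.*

*Proof.* Define a map $f$ on coordinates by

$$
f(j)=\begin{cases} i & \text{if } j\in X_i,\\ h+1 & \text{if } j\in I \text{ lies in no } X_i,\\ j & \text{if } j\in\{0,h,h+1\},\end{cases}
\qquad f(-j)=-f(j).
$$

Applied coordinatewise, $f$ maps $P$ into $P$. It commutes with the 24 rotations, because these only permute coordinates and change signs.

For a single move $s$, the point $f(p)$ lies in the slice of $s$ exactly when $p$ lies in one of the slices of $\sigma s$. So $s$ rotates the cubie at $f(p)$ exactly as $\sigma s$ rotates the cubie at $p$, and their new positions are again related by $f$. By induction on the length of $w$,

$$R(\sigma w,p)=R(w,f(p)).\tag{1}$$

Hence $\sigma$ sends identified words to identified words. It clearly respects concatenation. ∎

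For $A\subseteq I$, let $g_A$ be the result of the substitution with $X_i=\{i\}$ for $i\in A$. This simply deletes every move that has an index outside $A$. Clearly

$$(g_A)_B=g_{A\cap B}.$$

The image $G_A=\{g_A:g\in G\}$ is the subgroup generated by the moves that are not deleted. We abbreviate $g_{\{i\}}$ and $g_{\{i,j\}}$ to $g_i$ and $g_{ij}$. Put $C=24^{729}$.

**Corollary.**

(a) *If every index among the absolute values of the coordinates of $p$ is $i$ or $j$, then $R(g,p)=R(g_{ij},p)$. Consequently, $g$ is determined by the elements $g_{ij}$ with $i<j$.*

(b) *If $|A|\le2$, then $G_A$ has at most $C$ elements, and each is a product of at most $C$ of its generating moves.*

*Proof.* (a) The map $f$ for this deletion fixes $p$, so (1) gives the equality. Every $p\in P$ satisfies the hypothesis for some pair $i<j$.

(b) Here $f$ takes at most nine values: $0$, $\pm h$, $\pm(h+1)$, and $\pm i$ for $i\in A$. By (1), $g_A$ is determined by the values of $R(g,\cdot)$ at a fixed set of at most $9^3=729$ points. So $G_A$ has at most $C$ elements. The prefixes of a shortest word in its generators represent distinct elements, so that word has length less than $C$. ∎

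## 3. The upper bound

We show that $|g|=O(m^2/\log m)$ for every $g\in G$. This proves part 1 of the Theorem.

**Step 1: make every $g_i$ trivial.** For each $i\in I$ in turn, replace the current $g$ by $g'=g\,g_i^{-1}$. Then $g'_i=g_i\,g_i^{-1}=1$.

Earlier progress is kept. Indeed, if $g_j=1$ for some $j\ne i$, then $g_\emptyset=(g_j)_\emptyset=1$, and so

$$g'_j=g_j\,g_\emptyset^{-1}=1.$$

By Corollary (b), these $m$ replacements change $|g|$ by at most $Cm$. We may therefore assume that $g_i=1$ for all $i\in I$.

**Step 2: handle a rectangle of pairs at once.** Fix two indices $a\neq b$. For $u\in G_{\{a,b\}}$ and disjoint $X,Y\subseteq I$, let $u(X,Y)$ be the result of applying the substitution $X_a=X$, $X_b=Y$ to $u$. If $X$ and $Y$ are nonempty, Corollary (b) gives

$$|u(X,Y)|\le C\,(|X|+|Y|).\tag{2}$$

The *type* of a pair $i<j$ is the element $u\in G_{\{a,b\}}$ obtained from $g_{ij}$ by renaming $i,j$ as $a,b$, that is, by the substitution $X_i=\{a\}$, $X_j=\{b\}$. There are at most $C$ types. If $(i,j)$ has type $u$, then

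$$u(\{i\},\{j\})=g_{ij},\qquad u(X,\emptyset)=u(\emptyset,Y)=1\quad\text{for all }X,Y\subseteq I.\tag{3}$$

The first equation undoes the renaming. The others hold by the Lemma, because $u(X,\emptyset)$ and $u(\emptyset,Y)$ arise by substitution from $g_i=1$ and $g_j=1$.

Call a nonempty set $X\times Y\subseteq I\times I$ a *rectangle of type $u$* if each of its pairs $(i,j)$ satisfies $i<j$ and has type $u$. In particular, $X$ and $Y$ are disjoint. For such a rectangle and any indices $i<j$,

$$
u(X,Y)_{ij}=u\big(X\cap\{i,j\},\,Y\cap\{i,j\}\big)=
\begin{cases} g_{ij}&\text{if }(i,j)\in X\times Y,\\ 1&\text{otherwise.}\end{cases}\tag{4}
$$

This follows from (3): every element of $X$ is smaller than every element of $Y$, so in the second case one of the two intersections is empty.

Now suppose that the pairs $i<j$ are partitioned into such rectangles. Let $v$ be the product, in any order, of the corresponding elements $u(X,Y)$. Deletion is a homomorphism, so (4) gives $v_{ij}=g_{ij}$ for all $i<j$. By Corollary (a), $v=g$. Hence, by (2),

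$$|g|\le C\sum_{\text{rectangles}}(|X|+|Y|).\tag{5}$$

**Step 3: choose the rectangles.** Let $k=\lceil\frac12\log_2m\rceil$, and split $I$ into $\lceil m/k\rceil$ blocks of size at most $k$. For each type $u$ and each block $B$, classify the indices $j\in I$ by the set

$$\{\,i\in B:\ i<j\text{ and }(i,j)\text{ has type }u\,\}.$$

For each nonempty set $X$ that occurs, let $Y$ be the class of indices $j$ that give $X$. Then $X\times Y$ is a rectangle of type $u$. As $u$ and $B$ vary, every pair $i<j$ lies in exactly one of these rectangles.

For fixed $u$ and $B$, there are at most $2^k$ sets $X$, each of size at most $k$, and the sets $Y$ are disjoint. They contribute at most $k2^k+m=O(m)$ to the sum in (5). Therefore

$$|g|\le C^2\,\lceil m/k\rceil\,(k2^k+m)=O(m^2/\log m).\qquad∎$$

## 4. The lower bound

For indices $i<j$, let $c(i,j)=\alpha\beta\alpha\beta$, where $\alpha$ and $\beta$ are the half turns of the slices $x=i$ and $y=j$. Put $t=h$ for the cube and $t=0$ for the flat puzzle. The four moves carry the cubie at $(i,j,t)$ along

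$$(i,j,t)\to(i,-j,-t)\to(i,-j,-t)\to(i,j,t)\to(-i,j,-t).$$

It is turned over three times, so its top sticker ends on the bottom face.

Let $S$ be any set of pairs $i<j$. Apply the product $w=\prod_{(i,j)\in S}c(i,j)$, in any order, to a fixed solved configuration. Deleting either index of a factor makes that factor trivial, since $\alpha^2=\beta^2=1$. So $w_{ij}=c(i,j)$ if $(i,j)\in S$, and $w_{ij}=1$ otherwise.

By Corollary (a), the bottom sticker at $(-i,j,-t)$ now has the original top color exactly when $(i,j)\in S$. The configuration thus determines $S$, and at least $2^N$ configurations are reachable, where $N=\binom m2$.

There are at most $9n$ moves and at most $6!=720$ solved configurations. So at most $720\,(9n+1)^d$ configurations can be solved within $d$ moves. For

$$d=\left\lfloor \frac{N}{2\log_2(9n+1)}\right\rfloor=\Omega(n^2/\log n),$$

these make up a fraction at most $720\cdot2^{-N/2}=2^{-\Omega(n^2)}$ of the reachable configurations. This proves part 2 and completes the proof of the Theorem. ∎

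## 5. Finding the solution

The proof also gives an algorithm. Here, and only here, we use an outside result, a special case of Luks's theorem [3]:

> Given generators of a permutation group whose orbits have bounded size, and two colorings of its domain, one can find in polynomial time a group element carrying the first coloring to the second, or determine that none exists.

**Proposition.** *Given a solvable configuration of either puzzle, a solution with $O(n^2/\log n)$ moves can be found in time polynomial in $n$.*

*Proof.* The group $G$ permutes the $O(n^2)$ faces of the cubies in $P$, with orbits of size at most 24. The real sticker positions form an invariant subset. Color them as given, and give all other faces a seventh color. Applying Luks's theorem with each of the at most 720 solved configurations as target, we obtain a permutation $g\in G$ that solves the puzzle.

Formula (1) computes any substitution of $g$ directly from this permutation, so no word for $g$ is needed. The short words of Corollary (b) are found by breadth-first search in groups of order at most $C$. Steps 1–3 therefore run in polynomial time and produce a word for $g$ of length $O(n^2/\log n)$. ∎
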